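# Growth of the Gap Anisotropy with Temperature at Any Degree of Momentum Decoupling

Claude

*Autonomous unpublished manuscript*

Pairing at small momentum transfer makes the superconducting gap follow the local density of states. Numerical work has shown that the resulting anisotropy grows with temperature when the interaction is very narrow. We prove that this growth is an exact property of the BCS equation on the Fermi surface. For a Lorentzian interaction on a circular Fermi surface, with any density of states that varies monotonically between the symmetry directions, the ratio of the largest to the smallest gap increases strictly for all $0<T<T_c$, whatever the width $q_c$ and the strength of the interaction. The same holds for the ratio of the antinodal gap to the nodal slope in the d-wave state. Both results follow from a sharp four-point condition on the pairing kernel. As $q_c\to0$ the s-wave ratio stays finite at low temperature, scales as $q_c^{-1}$ at intermediate temperature and as $q_c^{-4/3}$ at $T_c$, with explicit coefficients.

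---

Angle resolved photoemission (ARPES) on $\mathrm{Bi_2Sr_2CaCu_2O_{8+\delta}}$ shows that the gap changes shape as the sample is heated. Early measurements found that the small gap along $\Gamma-X$ falls faster than the large gap along $\Gamma-\bar M$ [1]. Later ones, made after the d-wave symmetry had been established, found that the gap near the node closes while the antinodal gap changes little [2].

Varelogiannis, Perali, Cappelluti and Pietronero [3] attributed the first observation to momentum decoupling (MD). If forward scattering dominates, each region of the Fermi surface has its own coupling, proportional to the local density of states (DOS). They solved a BCS model with a Lorentzian interaction numerically. The anisotropy was almost independent of temperature for $q_c=\pi/4$ and grew with temperature for $q_c=\pi/12$ and $\pi/20$. They regarded this growth as evidence for MD and against the d-wave scenario.

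Several related results are known. The gap shape is independent of temperature for separable kernels and in the weak coupling limit [4]. For two bands, the direction of its change depends on the determinant of the coupling matrix [5]. Abrikosov calculated the gap that small-angle scattering induces far from a DOS singularity [6]. Coulomb repulsion can turn the small-angle solution into a d-wave one [7,8], whose shape was found numerically to depend on temperature [8]. The most complete analysis is that of Klein, Wu and Chubukov for a nematic critical point [9]. They reduced the linearized equation to an Airy equation, and found by a Ginzburg–Landau expansion and numerically that the gap broadens on cooling. Rigorous work covers existence, uniqueness and the decrease of the gap itself [10]. To our knowledge it does not determine how a ratio of gaps varies on a continuous Fermi surface.

We shall determine the sign of this variation *with no small parameter and at every temperature*. We first find the property of the kernel that controls it. We then verify this property for the Lorentzian interaction in both the s-wave and d-wave channels, and finally calculate the size of the effect when MD is nearly perfect.

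Let $x\in[0,\pi]$ label the part of the Fermi surface between two symmetry directions. We write the pairing interaction as $c(x)K(x,y)c(y)$, where $K$ is continuous, symmetric and strictly positive. The continuous form factor $c\ge0$ allows for a node. With $\Delta=cD$, the BCS equation is

$$
D(x)=\int K(x,y)\,D(y)\,\chi(\Delta(y),T)\,dN(y),\qquad
\chi(\Delta,T)=\int_0^{\Omega}\frac{\tanh(E/2T)}{E}\,d\xi , \tag{1}
$$

where $E=\sqrt{\xi^2+\Delta^2}$. The finite positive measure $dN$ is $c^2$ times the local DOS, and "almost everywhere" refers to this measure. Integral operators act with respect to $dN$. The anisotropy ratio is

$$
R(T)=D(0)/D(\pi).
$$

If $c$ does not vanish, $R$ is a fixed multiple of $\Delta(0)/\Delta(\pi)$. If $c$ has a simple zero at $\pi$, it is a fixed multiple of the antinodal gap divided by the nodal slope.

We recall the standard construction of the solution [10]. Let $\Lambda$ be the largest eigenvalue of $K$ and $\psi>0$ its eigenfunction, so that $T_c$ is given by $\Lambda\chi(0,T_c)=1$. The right side $\Phi(D)$ of (1) increases with $D$, and $\Phi(tD)<t\Phi(D)$ for $t>1$. For $T<T_c$, the map $\Phi$ raises small multiples of $\psi$ and lowers large constants. Iteration from a large constant therefore decreases to a positive solution. This solution is unique, because $t=\max(D_1/D_2)>1$ would give $D_1\le\Phi(tD_2)<tD_2$ everywhere. As $T\to T_c$ it vanishes with limiting shape $\psi$, which defines $R(T_c)$.

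All that we need from $\chi$ is contained in

$$
a=-\frac{\partial\ln\chi}{\partial\ln\Delta},\qquad b=-\frac{\partial\ln\chi}{\partial T},\qquad \tau=\frac ba . \tag{2}
$$

Here $\tau$ is the rate $-d\ln\Delta/dT$ at which an isolated region with gap $\Delta$ would close. *For $\Delta,T>0$ one has $0<a<1$ and $b>0$. Moreover $a$ is nondecreasing in $\Delta$, while $b$ and hence $\tau$ are strictly decreasing.*

To see this, put $g=E^{-1}\tanh(E/2T)$ and $\sigma=(E/T)/\sinh(E/T)$. Then $a=\langle(1-\sigma)\Delta^2/E^2\rangle$ and $Tb=\langle\sigma\rangle$, where the averages have weight $g\,d\xi$. This gives the bounds. The Matsubara sum $g=4T\sum_{n\ge0}(E^2+\omega_n^2)^{-1}$ shows that $\ln g$ is convex in $E^2$. Raising $\Delta$ therefore multiplies the weight by an increasing function of $\xi$. Since $\sigma$ decreases strictly in both $\xi$ and $\Delta$, so does $b$ in $\Delta$.

Next, $d\ln g/d\ln E=\sigma-1$ is negative and decreasing, and $\ln E$ is convex in $(\ln\xi,\ln\Delta)$. Thus $\xi g$ is log-concave in these two variables. By Prékopa's theorem, integrating a log-concave function over one variable leaves a log-concave function [11]. Integration over $\ln\xi<\ln\Omega$ shows that $\ln\chi$ is concave in $\ln\Delta$, which is the statement about $a$.

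We can now express the temperature derivative of the gap exactly. Put $f=D\chi$ and $m=(1-a)\chi>0$. Equation (1) reads $K(mD)=D-K(af)<D$, so $Km$ has spectral radius less than one. By the implicit function theorem $D$ is differentiable in $T$. The series $G=K+KmK+\cdots$ converges uniformly to a positive symmetric kernel, which obeys

$$
G(x,z)=K(x,z)+\int K(x,y)\,m(y)\,G(y,z)\,dN(y). \tag{3}
$$

Equation (1) and its derivative become $D=G(af)$ and $-\partial_TD=G(bf)$. Hence

$$
r(x)\equiv-\frac{\partial\ln D(x)}{\partial T}=\int\tau\,d\mu_x,\qquad
d\mu_x(y)=\frac{G(x,y)\,a(y)f(y)}{D(x)}\,dN(y), \tag{4}
$$

where each $\mu_x$ is a probability measure. The true closing rate is an average of the rates that the regions would have if they were decoupled.

Let us call $K$ a *forward kernel* if

$$
K(x_1,x_2)\,K(x_3,x_4)>K(x_1,x_3)\,K(x_2,x_4)\qquad\text{whenever } x_1\le x_2<x_3\le x_4 . \tag{5}
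$$

This holds, for instance, if $K(x,y)/\sqrt{K(x,x)K(y,y)}$ decreases strictly as $y$ moves away from $x$. It is unaffected by form factors. A separable kernel gives equality, and for two bands (5) reduces to the positivity of the determinant. For $-\ln K$ it is the strict form of one of Kalmanson's inequalities, and related conditions are known to order the eigenvectors of graph Laplacians [12]. Our central result is the following.

**(I)** *Let $K$ be a forward kernel. At any $0<T<T_c$ at which $\Delta(x)$ is nonincreasing and not almost everywhere constant, $dR/dT>0$. Moreover, if the DOS is depleted according to $dN\to e^{-s\eta}dN$, with $\eta\ge0$ continuous and nondecreasing, then $dR/ds\ge0$.*

The main step is to show that $\rho(x)=G(x,\pi)/G(x,0)$ is strictly increasing. Subtracting $\rho(x)$ times (3) at $z=0$ from (3) at $z=\pi$ gives, for every $x$,

$$
0=K(x,\pi)-\rho(x)K(x,0)+\int K(x,y)\,[\rho(y)-\rho(x)]\,m(y)\,G(y,0)\,dN(y). \tag{6}
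$$

Suppose that $\rho$ is not strictly increasing. Then the maximum of $\rho(x)-\rho(x')$ over $x\le x'$ is attained at some pair $x_2<x_3$, with $\rho(x_2)\ge\rho(x_3)$. By maximality,

$$
\rho(y)\le\rho(x_2)\ \text{ for } y\le x_3,\qquad \rho(y)\ge\rho(x_3)\ \text{ for } y\ge x_2 .
$$

By (5) and continuity, there is a $\beta>0$ such that

$$
K(x_3,y)<\beta K(x_2,y)\ \text{ for } y\le x_2,\qquad K(x_3,y)>\beta K(x_2,y)\ \text{ for } y\ge x_3 .
$$

It follows that for all $y$

$$
K(x_3,y)\,[\rho(y)-\rho(x_3)]\ \ge\ \beta K(x_2,y)\,[\rho(y)-\rho(x_2)] . \tag{7}
$$

Indeed, the left bracket is never smaller than the right one. For $y\le x_2$ the right bracket is nonpositive and has the larger coefficient. For $y\ge x_3$ the left bracket is nonnegative and has the larger coefficient. In between, the left side is nonnegative and the right side nonpositive.

We also have $K(x_3,\pi)>\beta K(x_2,\pi)$ and $\rho(x_3)K(x_3,0)<\beta\rho(x_2)K(x_2,0)$. The right side of (6) at $x_3$ is therefore strictly larger than $\beta$ times its value at $x_2$. Both are zero, so we have a contradiction.

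The symmetry of $G$ gives $d\mu_\pi=R\rho\,d\mu_0$. Since both measures are normalized, (4) yields

$$
\frac{d\ln R}{dT}=r(\pi)-r(0)=\frac R2\iint[\tau(y)-\tau(z)]\,[\rho(y)-\rho(z)]\,d\mu_0(y)\,d\mu_0(z). \tag{8}
$$

The function $\tau$ is nondecreasing along the arc and not almost everywhere constant, so (8) is positive. For the depletion, the same calculation applies with $\eta$ in place of $b$. Then $\tau$ is replaced by $\eta/a$, which is also nondecreasing. This proves (I).

*Apart from the case of equality, condition (5) cannot be weakened. If it is strictly reversed at some four points, there are a DOS and a form factor on $[x_1,x_4]$ for which the gap decreases along the arc, while $\Delta(x_1)/\Delta(x_4)$ has a negative temperature derivative.* To show this we write the derivative of (1) as

$$
r(x)=\frac1{D(x)}\int K(x,y)f(y)\,w(y)\,dN(y),\qquad w=(1-a)\,r+a\tau . \tag{9}
$$

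Fix $T$ and any continuous, positive, strictly decreasing $\Delta$. Put $D(x)=K(x,x_2)+K(x,x_3)$ and $c=\Delta/D$, and let $dN$ consist of masses $1/f(x_2)$ at $x_2$ and $1/f(x_3)$ at $x_3$. Then (1) holds, and $r(x)$ is the average of $w(x_2)$ and $w(x_3)$ with weights $K(x,x_2)$ and $K(x,x_3)$.

If $w(x_2)\ge w(x_3)$, then $r(x_2)\le w(x_2)$ and $r(x_3)\ge w(x_3)$. This would force $\tau(x_2)\ge w(x_2)\ge w(x_3)\ge\tau(x_3)$, which is false. Hence $w(x_3)>w(x_2)$, and $r(x_4)-r(x_1)$ has the sign of $K(x_1,x_2)K(x_3,x_4)-K(x_1,x_3)K(x_2,x_4)$, as claimed.

We now take the interaction of Ref. [3], $V(1+q^2/q_c^2)^{-1}$, on a circular Fermi surface with a DOS $N(\theta)$ of tetragonal symmetry. Define $\varepsilon$ by $\sinh(\varepsilon/8)=q_c/2k_F$, so that $\varepsilon\simeq4q_c/k_F$ for small $q_c$. Since $q^2=2k_F^2[1-\cos(\theta-\theta')]$, the interaction equals $2\pi V\tanh(\varepsilon/8)\,p_{\varepsilon/4}(\theta-\theta')$, where

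$$
p_\varepsilon(x)=\frac1{2\pi}\sum_{j}e^{-\varepsilon|j|+ijx}=\frac{\sinh\varepsilon}{2\pi(\cosh\varepsilon-\cos x)} .
$$

We set $x=4\theta$ and introduce the local coupling $\lambda(x)=VN(\theta)\tanh(\varepsilon/8)$. The gap equation then says that $\Delta$ is obtained from $h=\lambda\Delta\chi$ by multiplying each harmonic $\cos\nu x$ by $e^{-\varepsilon\nu}$. Here $\nu$ is an integer for the s wave and a half-integer for the $d_{x^2-y^2}$ wave. The same equation, with $\varepsilon=8\pi q_c/L$, describes a tetragonal Fermi line of any shape and length $L$, if $q$ is measured along the line and the Lorentzian is summed over windings.

Summing the geometric series, the kernel on $[0,\pi]$ is $k(x-y)+k(x+y)$. For the s wave $k=p_\varepsilon$, and for the d wave $k(x)=\sinh(\varepsilon/2)\cos(x/2)/[\pi(\cosh\varepsilon-\cos x)]$. Put

$$
\alpha=\cosh\varepsilon,\quad u=\cos x,\quad v=\cos y,\quad P=\alpha-uv,\quad Q=P^2-(1-u^2)(1-v^2).
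$$

We then obtain (1) with $dN=c^2\lambda\,dy$ and

$$
K_s=\frac{\sinh\varepsilon}{\pi}\,\frac PQ,\quad c=1;\qquad\quad
K_d=\frac{2\sinh(\varepsilon/2)}{\pi}\,\frac{\alpha+1-u-v}{Q},\quad c=\cos\frac x2 . \tag{10}
$$

**(II)** *Let $\lambda$ be continuous, positive and nonincreasing on $[0,\pi]$, and nonconstant in the s-wave case. For every $q_c>0$, the ratios*

$$
R_s=\frac{\Delta_{\max}}{\Delta_{\min}},\qquad R_d=\frac{2\Delta_{\max}}{|d\Delta/d\theta|_{\rm node}}
$$

*increase strictly on $0<T<T_c$. At fixed $T$ in the superconducting state, multiplying $\lambda$ by a continuous nonincreasing factor with values in $(0,1]$ can only increase them.*

We have to check the two hypotheses of (I). If $h$ is continuous, even, $2\pi$-periodic and nonincreasing on $[0,\pi]$, then

$$
(p_\varepsilon*h)'(x)=\int_0^\pi[p_\varepsilon(x-y)-p_\varepsilon(x+y)]\,dh(y).
$$

The bracket is positive for $0<x,y<\pi$, so the derivative is negative there unless $h$ is constant. Since $\Delta\chi$ increases with $\Delta$, every iterate in the construction of the s-wave gap is nonincreasing. So is the limit, and it is nonconstant because $\lambda$ is. For the d wave, $h(2\pi-x)=-h(x)$, so $h$ is nonincreasing on $[0,2\pi]$. The same argument applies in the variable $x/2$, with $p_{\varepsilon/2}$ in place of $p_\varepsilon$.

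To verify (5), define for a positive function $F(u,v)$ and $v\ne u$

$$
\mathcal L[F]=\frac{(\partial_u\ln F)(u,v)-(\partial_u\ln F)(u,u)}{v-u},
$$

which is additive over products. If $\mathcal L[K]>0$, then $\partial_u\ln K(u,u_4)>\partial_u\ln K(u,u_1)$ for $u_1<u<u_4$. Integrating from $u_2$ to $u_3$ gives (5) in the variable $u$. Condition (5) is invariant under reversal of the order, so it then holds in $x$ as well.

Put $B=\alpha+1-2u^2>0$. Using $Q(u,u)=(\alpha-1)B$ and $\partial_uQ=2(u-\alpha v)$, one finds

$$
\mathcal L[1/Q]=\frac{2(\alpha^2+\alpha-u^2-uv)}{BQ}\ \ge\ \frac{2\alpha}{BP}. \tag{11}
$$

The inequality follows from $0<Q\le P^2$ and

$$
\alpha^2+\alpha-u^2-uv-\alpha P=(1-u^2)+(\alpha-1)(1+uv)\ge0 .
$$

The two numerators in (10) give

$$
\mathcal L[P]=-\frac{\alpha}{(\alpha-u^2)P}>-\frac{2\alpha}{BP},\qquad
\mathcal L[\alpha+1-u-v]=-\frac1{(\alpha+1-2u)(\alpha+1-u-v)}>-\frac{2}{BP}. \tag{12}
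$$

The first bound uses $2(\alpha-u^2)-B=\alpha-1>0$. The second uses $2(\alpha+1-2u)-B=\alpha-1+2(1-u)^2>0$ and $\alpha+1-u-v=P+(1-u)(1-v)\ge P$. Adding (11) and (12) shows that both kernels are forward for every $\alpha>1$. The last assertion of (II) follows by integrating $dR/ds$ from $s=0$ to $1$, with $e^{-\eta}$ equal to the given factor. This proves (II).

Thus *there is no threshold in $q_c$ for the growth of the anisotropy*. The degree of MD sets its size, which we now calculate for the s wave. We let $\varepsilon\to0$ at fixed $\lambda(x)$, taken as in (II), and write $\lambda_+=\lambda(0)$ and $\lambda_-=\lambda(\pi)$. The local critical temperature $T(x)$ is defined by $\lambda(x)\chi(0,T(x))=1$, and ranges from $T_-$ to $T_+$. The gap $\Delta_0(x)$ of perfect MD solves $\lambda(x)\chi(\Delta_0,T)=1$ if $T<T(x)$, and is zero otherwise.

**(III)** *As $\varepsilon\to0$, $T_c\to T_+$, and $\Delta\to\Delta_0$ uniformly at each $0<T<T_+$. Moreover*

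$$
R_s\to\frac{\Delta_0(0)}{\Delta_0(\pi)}\qquad(0<T<T_-), \tag{13}
$$

$$
\varepsilon R_s\to\frac{\pi\,\Delta_0(0)\,[1-\lambda_-\chi(0,T)]}{\int_0^\pi\Delta_0(y)\,(1+\cos y)^{-1}dy}\qquad(T_-<T<T_+). \tag{14}
$$

*If $\lambda(x)=\lambda_+[1-\kappa x^2+o(x^2)]$ with $\kappa>0$, then*

$$
\varepsilon^{4/3}R_s(T_c)\to4C\kappa^{1/3}\Big(1-\frac{\lambda_-}{\lambda_+}\Big),\qquad
C=\frac{1}{\mathrm{Ai}(-e_1)}\int_{-e_1}^\infty\mathrm{Ai}(t)\,dt , \tag{15}
$$

*where $-e_1$ is the zero of $\mathrm{Ai}'$ nearest to the origin.*

Convolution with $p_\varepsilon$ has norm one on $L^2$ and tends strongly to the identity. Hence $\Lambda\to\lambda_+$ and $T_c\to T_+$. From $\Delta=p_\varepsilon*h$ we have $\Delta(0)\le h(0)$ and $\Delta(\pi)\ge h(\pi)$, which imply

$$
\Delta_0(\pi)\le\Delta(x)\le\Delta_0(0). \tag{16}
$$

By Helly's selection theorem, any sequence of these monotonic functions has a subsequence converging pointwise to some $\Delta_*$. Let $n=\lambda\chi(\Delta,T)$, with limit $n_*$. The gap equation gives $\Delta_*=n_*\Delta_*$ almost everywhere. The symmetric operator $n^{1/2}p_\varepsilon n^{1/2}$ has the positive eigenfunction $n^{1/2}\Delta$ with eigenvalue one, so its norm is one. Its strong limit is multiplication by $n_*$, and therefore $n_*\le1$. These two conditions force $\Delta_*=\Delta_0$ almost everywhere. Monotonicity, the continuity of $\Delta_0$ and (16) make the convergence uniform, and (13) follows.

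Where $\Delta_0$ vanishes, the gap is induced by the tail of the interaction, as in Abrikosov's picture [6]. To make this precise, suppose that $h\,dy$ converges weakly to a measure $h_*$, and that $n$ converges uniformly to a continuous $n_*$. Suppose also that $h_*=0$ and $n_*<1$ on an open arc $I$ centered at $\pi$. Then for $x\in I$

$$
\frac{\Delta(x)}{\varepsilon}\to\frac{J(x)}{1-n_*(x)},\qquad J(x)=\int_{-\pi}^{\pi}\frac{h_*(dy)}{2\pi[1-\cos(x-y)]} . \tag{17}
$$

Indeed, for smooth $\zeta$ supported in $I$ we have $\int\zeta(1-n)\Delta=\int h\,(p_\varepsilon*\zeta-\zeta)$. The Fourier series shows that $(p_\varepsilon*\zeta-\zeta)/\varepsilon$ converges uniformly. Off the support of $\zeta$ its limit follows from $p_\varepsilon(x)/\varepsilon\to[2\pi(1-\cos x)]^{-1}$. Thus $\varepsilon^{-1}\int\zeta(1-n)\Delta\to\int\zeta J$. Since $\Delta$ is monotonic, concentrating $\zeta\ge0$ just to the left or right of $x$ gives (17) for $x\ne\pi$, and the upper bound at $x=\pi$. For the lower bound at $\pi$ we use

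$$
[1-n(\pi)]\,\Delta(\pi)=\int_{-\pi}^{\pi} p_\varepsilon(\pi-y)\,[h(y)-h(\pi)]\,dy .
$$

The integrand is nonnegative and $h(\pi)=O(\varepsilon)$. Discarding a small arc around $y=\pm\pi$ therefore leaves $\varepsilon[J(\pi)+o(1)]$. This proves (17). Taking $h_*=\Delta_0\,dy$ and $I=\{x:T(x)<T\}$ gives (14).

At $T_c$ the equation is linear, and we normalize its solution by $\int_{-\pi}^\pi h=1$. The proof of (17) applies unchanged, with $n=\lambda\chi(0,T_c)$. Put $W=\lambda_+/\lambda-1$ and $1+\delta=\lambda_+\chi(0,T_c)$. Then

$$
Wh+(1+\delta)(h-p_\varepsilon*h)=\delta\,h . \tag{18}
$$

Let $\ell=(\varepsilon/\kappa)^{1/3}$. The number $(1+\delta)^{-1}$ is the maximum of $\int\zeta\,(p_\varepsilon*\zeta)\big/\int(1+W)\zeta^2$. A smooth trial function of width $\ell$, together with $1-e^{-\varepsilon|j|}\le\varepsilon|j|$, gives $0\le\delta=O(\ell^2)$. Integrating (18) gives $\int Wh=\delta$, and $W$ is at least a positive multiple of $x^2$ on $[-\pi,\pi]$. The probability densities $\phi_\varepsilon(z)=\ell h(\ell z)$, $|z|\le\pi/\ell$, therefore have bounded second moments. Along a subsequence they converge weakly to a probability measure $\phi$, and $\delta/\kappa\ell^2\to e_0\ge0$.

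We test (18) against $\zeta(x/\ell)$, with $\zeta$ smooth and compactly supported, and divide by $\kappa\ell^2=\varepsilon/\ell$. The kernel $p_\varepsilon$ is the periodic sum of $\varepsilon/[\pi(\varepsilon^2+x^2)]$, and the displaced terms of this sum contribute $O(\ell^2)$. In the limit,

$$
\int\big(z^2\zeta+|\partial_z|\zeta-e_0\zeta\big)\,d\phi=0 ,
$$

where $|\partial_z|$ multiplies Fourier components by $|k|$. By density this extends to Schwartz functions, so $-\hat\phi''+|k|\hat\phi=e_0\hat\phi$. This is the Airy problem that appears in Ref. [9], whose spectrum is given in Ref. [13].

Since $\hat\phi$ is even and bounded with $\hat\phi(0)=1$, we get $\hat\phi=\mathrm{Ai}(|k|-e_0)/\mathrm{Ai}(-e_0)$ and $\mathrm{Ai}'(-e_0)=0$. The function $\mathrm{Ai}^2-\mathrm{Ai}'^2/t$ has derivative $\mathrm{Ai}'^2/t^2$, so the maxima of $|\mathrm{Ai}|$ on the negative axis grow toward the origin. The bound $|\hat\phi|\le1$ then forces $e_0=e_1$. Hence the whole family converges, and $\phi$ has a continuous density with $\phi(0)=C/\pi$.

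By monotonicity, $\phi_\varepsilon(z)\to\phi(z)$ for $z\ne0$. To reach $z=0$ we use (18) at $x=0$, which gives for $z>0$

$$
\Big[1-\frac{\phi_\varepsilon(z)}{\phi_\varepsilon(0)}\Big]\int_{\ell z<|y|<\pi}p_\varepsilon(y)\,dy\le\delta .
$$

The integral is asymptotic to $2\kappa\ell^2/\pi z$, so the bracket lies between $0$ and $\pi e_1z/2+o(1)$. Letting $z\to0$ gives $\phi_\varepsilon(0)\to C/\pi$, and thus $\Delta(0)\sim C/\pi\ell$. Finally we apply (17) with a unit mass at $y=0$ and $n_*=\lambda/\lambda_+$:

$$
\Delta(x)\sim\frac{\varepsilon}{4\pi\sin^2(x/2)\,[1-\lambda(x)/\lambda_+]}\qquad(0<x\le\pi). \tag{19}
$$

Setting $x=\pi$ proves (15) and completes the proof of (III).

These formulas also explain why (II) refers to the two extreme directions. Take $0<x<\pi$ with $\lambda(x)>\lambda_-$. As $\varepsilon\to0$, the ratio $\Delta(x)/\Delta(\pi)$ stays bounded for $T<T_-$ and is of order $1/\varepsilon$ for $T_-<T<T(x)$. By (19) it is bounded again at $T_c$. *For a narrow Lorentzian, the ratio between an intermediate gap and the smallest gap passes through a maximum below $T_c$.*

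This cannot happen if $K$ is totally positive of order two, meaning that $K(x',y)/K(x,y)$ is nondecreasing in $y$ whenever $x<x'$. The s-wave kernel of a periodized Gaussian in the scattering angle is an example [14]. For such kernels the average in (9) preserves nondecreasing functions, by the identity used in (8). If the gap is nonincreasing, then $1-a$ and $a\tau=b$ are positive and nondecreasing along the arc. The iteration of (9) from $r=0$, which converges because $Km$ has spectral radius less than one, shows that $r$ is nondecreasing. Every ratio of a larger to a smaller gap is then nondecreasing in $T$. The narrow Lorentzian thus lies outside the reach of total positivity, and needs condition (5).

A weaker statement survives when the DOS is not monotonic, as on the buckled Fermi surface of Ref. [3]. Equation (4) used no ordering and holds on any compact Fermi surface. With $c=1$ it says $r=S\tau$, where $S$ is an averaging operator that is self-adjoint for the weight $Daf\,dN$. The Lorentzian is a superposition of Gaussians and so is a positive definite kernel. Each term of the series for $G$ is then positive semidefinite. Hence $0\le S^2\le S\le1$, and with that weight normalized,

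$$
\mathrm{Var}(r)\le\mathrm{Cov}(r,\tau)\le\mathrm{Var}(\tau). \tag{20}
$$

Since $\tau$ decreases with the gap, *in this averaged sense the smaller s-wave gaps close faster for any Fermi surface and any DOS*.

We return to the experiments. The trends of Refs. [1] and [2] have the sign required by (II) in the s-wave and d-wave channels respectively. The d-wave result, however, holds even for a constant DOS. It also holds for a repulsive Lorentzian peaked at scattering angles $\pm\pi/2$, a simple model of spin fluctuation exchange, since $\Delta(\theta\pm\pi/2)=-\Delta(\theta)$ turns this into the same equation. The growth of the anisotropy therefore does not by itself select s-wave pairing or MD, as was proposed in Ref. [3]. The more specific signatures of Lorentzian MD are the magnitudes (14) and (15) and the maximum of the intermediate gap ratios.

All these results concern the mean field equation (1). It neglects retardation, pair breaking and the pseudogap, so we attempt no fit to the cuprate data. Unlike the lattice sum of Ref. [3], it treats the interaction and the DOS as constant across the pairing shell. The limit (III) thus describes $\Omega/v_F\ll q_c\ll k_F$, and not the extreme forward regime of Ref. [15]. Whether (I) extends to the Eliashberg equations remains open.

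---

[1] J. Ma *et al.*, Science **267**, 862 (1995).

[2] W. S. Lee *et al.*, Nature **450**, 81 (2007).

[3] G. Varelogiannis, A. Perali, E. Cappelluti and L. Pietronero, Phys. Rev. B **54**, R6877 (1996); arXiv:cond-mat/9507052.

[4] V. L. Pokrovskii, Sov. Phys. JETP **13**, 447 (1961).

[5] M. E. Zhitomirsky and V.-H. Dao, Phys. Rev. B **69**, 054508 (2004); see also *Theoretical investigation of electronic specific heat of two-band superconductors*, arXiv:1107.5024.

[6] A. A. Abrikosov, Physica C **222**, 191 (1994); arXiv:cond-mat/9912394.

[7] G. Varelogiannis, arXiv:cond-mat/9511139.

[8] G. Santi, T. Jarlborg, M. Peter and M. Weger, arXiv:supr-con/9602002.

[9] A. Klein, Y.-M. Wu and A. V. Chubukov, npj Quantum Mater. **4**, 55 (2019); arXiv:1812.00521.

[10] A. Vansevenant, Physica D **17**, 339 (1985); Y. Yang, Lett. Math. Phys. **22**, 27 (1991); S. Watanabe and K. Kuriyama, arXiv:1411.7473. For isotropic Eliashberg theory see D. Rens, arXiv:2611.21773.

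[11] A. Prékopa, Acta Sci. Math. (Szeged) **34**, 335 (1973).

[12] K. Kalmanson, Canad. J. Math. **27**, 1000 (1975); J. E. Atkins, E. G. Boman and B. Hendrickson, SIAM J. Comput. **28**, 297 (1998).

[13] J. Lőrinczi and J. Małecki, J. Differential Equations **253**, 2846 (2012); arXiv:1006.3665.

[14] S. Karlin and J. McGregor, Pacific J. Math. **9**, 1141 (1959); S. Karlin, *Total Positivity* (Stanford University Press, 1968). The kernel in question is the transition density of Brownian motion reflected at $0$ and $\pi$.

[15] O. V. Danylenko, O. V. Dolgov, M. L. Kulić and V. Oudovenko, Eur. Phys. J. B **9**, 201 (1999); L. Rademaker, Y. Wang, T. Berlijn and S. Johnston, New J. Phys. **18**, 022001 (2016).
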